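\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bv}{\mathbf v}
\newcommand{\bW}{\mathbf W}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The optimal rate for products of random matrices]{The optimal rate of convergence for products of independent non-Hermitian random matrices}
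\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the empirical spectral distribution of a product of $m$ independent $n\times n$ matrices with i.i.d.\ entries is within $\cO(1/\sqrt n)$ of the $m$-th power of the Circular Law, with high probability and uniformly over all balls. The edge and the origin are included and there is no logarithmic correction, which is new already for $m=1$. The entries may be real or complex, and need only have finite moments of all orders. With four moments we obtain $\cO(\log n/\sqrt n)$. For products of Ginibre matrices the distance is asymptotic to $1/\sqrt{2\pi mn}$, so the order cannot be improved. The proof follows the conditional second moment of the characteristic polynomial while the rows of one factor are revealed in random order.
\end{abstract}
\maketitle

\section{Introduction}

The eigenvalues of a large matrix with i.i.d.\ entries fill a disc uniformly, and those of a product of $m$ independent such matrices follow the $m$-th power of this Circular Law. Neighbouring eigenvalues are at distance about $1/\sqrt n$, and Jalowy \cite{Jal} suggested that this is also the speed of convergence. The known bounds lose a logarithm or a power of $n$, and for non-Gaussian products they exclude the edge of the spectrum. In this paper we prove the rate $1/\sqrt n$ itself.

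Fix $m\ge1$, let $X^{(1)},\dots,X^{(m)}$ be independent $n\times n$ random matrices, and set
\[
\mathbf X=n^{-m/2}X^{(1)}\cdots X^{(m)},\qquad \mu_n^m=\frac1n\sum_{j=1}^n\delta_{\lambda_j(\mathbf X)},\qquad \bar\mu_n^m=\E\mu_n^m .
\]
We write $B_r(z)$ for an open ball in $\C$, $B_r=B_r(0)$, and $dz$ for planar Lebesgue measure. For centered entries of unit variance, $\mu_n^m$ converges to
\[
d\mu_\infty^m(z)=\frac{\abs z^{2/m-2}}{\pi m}\one_{B_1}(z)\,dz,
\]
see \cite{GT,OS}. As in \cite{GJ,Jal}, the speed is measured by
\[
D(\mu,\mu')=\sup_B\abs{\mu(B)-\mu'(B)},
\]
where $B$ ranges over all balls. The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $n$, and $a\asymp b$ means $a\lesssim b\lesssim a$. We always take $n$ large. An event has \emph{overwhelming probability} if it fails with probability $\cO(n^{-A})$ for every $A>0$.

\subsection{The exact rate for products of Ginibre matrices}
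A Ginibre matrix has independent standard complex Gaussian entries. For products of these and for \emph{centered} balls, \cite[Theorems 3 and 4]{Jal} give the order $1/\sqrt{mn}$ for $\bar\mu_n^m$ and the bound $\sqrt{\log n/n}$ for $\mu_n^m$. The constant $1/\sqrt{2\pi m}$ appears there in the analysis of $\bar\mu_n^m(B_1)$. It turns out to govern the full distance, with or without averaging.

\begin{thm}\label{thm:gin}
For products of $m$ Ginibre matrices,
\[
D(\bar\mu_n^m,\mu_\infty^m)=\frac1{\sqrt{2\pi mn}}+\cO\Big(\frac{\log^3n}{n}\Big),
\]
and with overwhelming probability
\[
D(\mu_n^m,\mu_\infty^m)=\frac{1+\cO(n^{-1/(9m)})}{\sqrt{2\pi mn}} .
\]
\end{thm}

The short proof is given in Section \ref{sec:gin}.

\subsection{The optimal rate for products of non-Gaussian matrices}

\begin{defi}
The product $\mathbf X$ satisfies condition $(C_p)$ if all entries are jointly independent and those of $X^{(q)}$ are copies of a real or complex random variable $x^{(q)}$, not depending on $n$, with
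\[
\E x^{(q)}=0,\qquad \E\abs{x^{(q)}}^2=1,\qquad \E\abs{x^{(q)}}^p<\infty .
\]
It satisfies $(C_\infty)$ if it satisfies $(C_p)$ for every $p$.
\end{defi}

Our main result is the following.

\begin{thm}\label{thm:main}
Assume $(C_\infty)$. For every $m\ge1$ and $Q>0$ there is a constant $C$ such that
\[
\PP\Big(D(\mu_n^m,\mu_\infty^m)\le\frac C{\sqrt n}\Big)\ge1-n^{-Q}.
\]
In particular $D(\bar\mu_n^m,\mu_\infty^m)\le\E D(\mu_n^m,\mu_\infty^m)\lesssim1/\sqrt n$.
\end{thm}

By Theorem \ref{thm:gin} the order is optimal for every $m$. On the way we prove a bound for heavier tails.

\begin{thm}\label{thm:four}
Assume $(C_4)$. For every $m\ge1$ and $Q>0$ there is a constant $C$ such that
\[
\PP\Big(D(\mu_n^m,\mu_\infty^m)\le C\frac{\log n}{\sqrt n}\Big)\ge1-n^{-Q}.
\]
\end{thm}

The closest earlier result is \cite[Theorem 6]{Jal}. Under $4+\delta$ moments, and for balls at a fixed distance from the unit circle, it gives the rates
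\[
\frac{\log^2n}{\sqrt n}\quad(m=1),\qquad\frac{\log^3n}{\sqrt n}\quad(m=2),\qquad\Big(\frac{\log^4n}{n}\Big)^{2/(m+2)}\quad(m\ge3).
\]
The edge is excluded because the local laws for products \cite{Nem,GNT} exclude it. For $m=1$ the local law holds up to the edge \cite{BYY,Yin}, and G\"otze and Jalowy \cite{GJ} obtained $n^{-1/2+\varepsilon}$ for all balls.

Also for $m=1$, Cipolloni, Erd\H os and Kolupaiev \cite{CEK} recently proved that the number of eigenvalues in a fixed domain in the bulk has variance $\cO(n^{1-c})$; see also \cite{LR}. For such a domain this is a smaller fluctuation than Theorem \ref{thm:main} provides. It does not bound $D$, which involves all balls at once and includes the edge.

\begin{rem}
We prove a matching lower bound only for Ginibre factors. The hypotheses of \cite{Jal} allow entries that are not identically distributed and only approximately normalized, but require independent real and imaginary parts. We use identical distribution only to quote a least singular value bound in Lemma \ref{lem:smooth}.
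\end{rem}

We do not use a local law. We reveal the rows of $X^{(1)}$ one at a time and follow the conditional second moment $Z$ of the characteristic polynomial. When $k$ rows remain, a typical row changes $Z$ by a relative amount of variance $\cO(1/k)$, whatever the revealed rows are. This proves Theorem \ref{thm:four} in Section \ref{sec:iid}. To remove the logarithm, we show in Section \ref{sec:sharp} that at each point only boundedly many dyadic ranges of $k$ effectively contribute to the drift of the eigenvalue count. The fluctuations at distant points are almost orthogonal, so they average out along the boundary of a ball.

Row-by-row martingales for the unshifted log-determinant go back to Girko, see \cite{NV}. Han and Song \cite{HS} compare the shifted determinant with its second moment for general variance profiles, by a different argument and with error $o(n)$ in the logarithm. Almost orthogonality of small singular vectors at different shifts was used as a source of decorrelation by Cipolloni, Erd\H os and Schr\"oder \cite{CES}. We derive the version we need from the strong convergence estimates of \cite{BBH,BH}.

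\section{Products of Ginibre matrices}\label{sec:gin}

We begin with two remarks on balls, which are also needed later.

\begin{lem}\label{lem:balls}
\begin{enumerate}[(i)]
\item Let $\nu$ be a rotation invariant signed measure, and let $\Omega$ be a subset of a centered annulus $A$ that meets every ray from the origin in an interval. Then $\abs{\nu(\Omega)}\le\sup\abs{\nu(A')}$, the supremum being over centered annuli $A'\subseteq A$. Balls and $\C$ count as annuli.
\item There is a family $\mathcal B_n$ of at most $n^C$ balls, including $\emptyset$ and $B_1$, with the following property. For every ball $B$ there are $B^\pm\in\mathcal B_n$ with $B^-\cap B_2\subseteq B\cap B_2\subseteq B^+$ and $\mu_\infty^m(B^+\setminus B^-)\le1/n$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), integrate in polar coordinates. For (ii), a set of area $\varepsilon$ has $\mu_\infty^m$-measure at most $(\varepsilon/\pi)^{1/m}$. Inside $B_2$, a circle of radius larger than $n^{2m}$ is within $\cO(n^{-2m})$ of a circle of radius $n^{2m}$. So a grid of centers and radii of mesh $n^{-2m}$ and range $\cO(n^{2m})$ suffices.
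\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gin}]
By \cite{AB}, the eigenvalues form a determinantal process whose kernel $\mathcal K$ is the orthogonal projection onto the span of $z^j\sqrt{w(z)}$, $0\le j<n$. Here $w$ is the density of a product of $m$ independent $\mathcal N_\C(0,1/n)$ variables. Hence, with $x=nR^{2/m}$,
\[
n\bar\mu_n^m(B_R)=\sum_{j=1}^n\PP(\Gamma_j\le x),
\]
where $\Gamma_j$ is the geometric mean of $m$ independent Gamma variables of shape $j$.

Let $\log^3n\le x\le n$. If $\abs{j-x}>\sqrt x\log n$, Chernoff's bound gives $\PP(\Gamma_j\le x)=\one_{j<x}+\cO(n^{-2})$. For the other $j$, note that $\sqrt{mj}\log(\Gamma_j/j)$ is within Kolmogorov distance $\cO(j^{-1/2})$ of a standard normal variable $N$, by the Berry--Esseen theorem for each factor. Thus
\[
\PP(\Gamma_j\le x)=\PP\big(x+\sqrt{x/m}\,N\ge j\big)+\cO(x^{-1/2}\log^2n).
\]
Summing over $j$, we get
\[
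n(\mu_\infty^m-\bar\mu_n^m)(B_R)=\E\big(x-n+\sqrt{x/m}\,N\big)_++\cO(\log^3n).
\]
By monotonicity this extends to $x<\log^3n$. The main term is nonnegative and is largest at $x=n$, where it equals $\sqrt{n/(2\pi m)}$. For $R\ge1$ the left side is nonnegative and decreasing. Lemma \ref{lem:balls}(i) now gives the first claim.

For the second claim we use
\[
\Var\sum_jf(\lambda_j)=\frac12\iint\abs{f(z)-f(z')}^2\abs{\mathcal K(z,z')}^2dz\,dz'.
\]
For $f(z)=z$ the left side is $\E\abs{\tr\mathbf X}^2=1$. Let $B'$ be obtained from a ball $B$ by reducing the radius by $n^{-1/4}$. Then, by the first claim,
\[
\Var\big(n\mu_n^m(B)\big)=\int_B\int_{B^c}\abs{\mathcal K}^2\le n\bar\mu_n^m(B\setminus B')+2\sqrt n\lesssim n^{1-1/(4m)} .
\]
The count $n\mu_n^m(B)$ is distributed as a sum of independent Bernoulli variables \cite{HKPV}. As in \cite{MM,Jal} we apply Bernstein's inequality. With overwhelming probability it gives $\abs{(\mu_n^m-\bar\mu_n^m)(B)}\le n^{-1/2-1/(9m)}$ for all $B\in\mathcal B_n$. Since $\bar\mu_n^m(B_2^c)$ is exponentially small, Lemma \ref{lem:balls}(ii) completes the proof.
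\end{proof}

\section{Matrices with independent entries}\label{sec:iid}

In this section we assume $(C_4)$ and fix $Q$. We write $\norm\cdot$ for Euclidean and Hilbert--Schmidt norms, $\norm\cdot_\op$ for the operator norm, and $\Pi_S$ for the coordinate projection onto $S\subseteq[n]=\{1,\dots,n\}$. The $L^p$ norm with respect to a single random row is $\norm\cdot_p$, and the one with respect to all randomness is $\norm\cdot_{L^p}$.

Put $X=X^{(1)}$ and $T=X^{(2)}\cdots X^{(m)}$, with $T=1$ if $m=1$, and let
\[
F(z)=\det(XT-z^m).
\]
Let $\nu$ be the counting measure of the zeros of $F$ and $\nu_\infty=\frac m\pi\one_{B_{\sqrt n}}dz$. The map $z\mapsto(z/\sqrt n)^m$ sends these to $mn\mu_n^m$ and $mn\mu_\infty^m$. Set $u_\infty(z)=\abs z^2$ for $\abs z^2\le n$ and $u_\infty(z)=n+n\log(\abs z^2/n)$ otherwise. Then
\[
u:=\log\abs F^2-m\log n!-mu_\infty\qquad\text{satisfies}\qquad\Delta u=4\pi(\nu-\nu_\infty).
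\]

We count zeros in the sets
\[
\Omega=\Omega(B,r,r')=\{z:(z/\sqrt n)^m\in B,\ r\le\abs z<r'\},\qquad r'\le\sqrt n,
\]
where $B$ is a ball. The boundary $\partial\Omega$ lies in the union of two circles and a lemniscate. This union has at most $m+2$ components and meets each line at most $2m+4$ times. Therefore
\begin{equation}\label{eq:geom}
\text{in a ball of radius $s$, $\partial\Omega$ meets $\cO(1+s/\delta)$ squares of the lattice $\delta\mathbb Z^2$.}
\end{equation}
For $1\le\delta\le\log n$, mollification gives functions $0\le f_-\le\one_\Omega\le f_+\le1$ that equal $\one_\Omega$ outside the $\delta$-neighbourhood of $\partial\Omega$ and satisfy $\abs{\nabla^jf_\pm}\lesssim\delta^{-j}$. By \eqref{eq:geom},
\begin{equation}\label{eq:count}
\abs{(\nu-\nu_\infty)(\Omega)}\lesssim\delta(r'+\delta)+\max_\pm\Big|\int u\,\Delta f_\pm\,dz\Big| .
\end{equation}

We first add a little noise. Let $\widetilde F$ be formed from the matrices
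\[
\sqrt{1-n^{-2\beta}}\,X^{(q)}+n^{-\beta}G^{(q)},
\]
where the $G^{(q)}$ are independent matrices of real standard Gaussians.

\begin{lem}\label{lem:smooth}
If the constant $\beta$ is large enough, then $\int_{B_{3\sqrt n}}\big|\log\abs{F/\widetilde F}\big|\,dz\le1$ with probability $1-\cO(n^{-Q-1})$.
\end{lem}

\begin{proof}
We use \cite[Theorem 2.1]{TV}. It states that if $X$ has i.i.d.\ entries with a fixed law of finite nonzero variance, then for all $A,C_1>0$ there is $C_2$ such that $\PP(\norm{(X+Y)^{-1}}_\op\ge n^{C_2})\lesssim n^{-A}$ for every deterministic $Y$ with $\norm Y_\op\le n^{C_1}$.

Take $A=Q+8$. With probability $1-\cO(n^{-A})$, all $X^{(q)}$, $(X^{(q)})^{-1}$ and $G^{(q)}$ have norm at most $n^C$. For fixed $z\in B_{3\sqrt n}$ the same holds for $(X-z^mT^{-1})^{-1}$, by conditioning on $T$. Since $C$ does not depend on $\beta$, these bounds imply $\big|\log\abs{F(z)/\widetilde F(z)}\big|\le n^{-2}$ for large $\beta$. By Markov's inequality, the set of $z$ where this fails has area at most $n^{-6}$ with probability $1-\cO(n^{7-A})$. Up to sign, $F$ and $\widetilde F$ are monic with polynomially bounded zeros, so $\log\abs F$ and $\log\abs{\widetilde F}$ have $L^2(B_{3\sqrt n})$ norm at most $n^2$. The Cauchy--Schwarz inequality finishes the proof.
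\end{proof}

The noise thus changes the right side of \eqref{eq:count} by $\cO(1)$. From now on we estimate that side for the perturbed matrices and drop the tilde. Their entries are independent and centered, with unit variance and uniformly bounded moments of the assumed orders. They also satisfy
\begin{equation}\label{eq:noise}
\sup_{a\in\C}\PP\big(\abs{X^{(q)}_{ij}-a}\le r\big)\le n^\beta r .
\end{equation}
In particular $T$ is almost surely invertible.

Let $x$ be a row, written as a column vector. We will meet polynomials
\[
w(x)=w_0+2\Re(x^{\mathsf T}b)+x^{\mathsf T}H\bar x,\qquad H=H^*,
\]
and call $(b,H)$ the \emph{coefficients} of $w$. The standard moment bounds for linear and quadratic forms \cite[Lemma B.26]{BS} give, under $(C_{2p})$,
\begin{equation}\label{eq:quad}
\norm{w-\E w}_p\lesssim\norm b+\norm H .
\end{equation}

\begin{lem}\label{lem:small}
Suppose that $w\ge0$ on $\C^n$ and $\frac12\le\E w\le1$.
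\begin{enumerate}[(i)]
\item We have $\PP(w\le r)\lesssim n^{\beta+1}r^{1/4}$. Hence $\norm{\log w}_p\lesssim\log n$ for every $p$.
\item If $b$ and the range of $H$ lie in a subspace all of whose vectors satisfy $\norm c_\infty\le\varepsilon\norm c$, then $\PP(w\le r)\lesssim r^{1/4}+\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Diagonalize the positive semidefinite matrix $\left(\begin{smallmatrix}H&b\\b^*&w_0\end{smallmatrix}\right)$. This writes $w/\E w$ as a convex combination of terms $\abs{a+x^{\mathsf T}c}^2$ with $\abs a^2+\norm c^2=1$ and $c\in\C b+\operatorname{Ran}H$. If $w\le r$, then the terms that are at most $4r$ carry at least half of the weight. So it suffices to bound $\PP(\abs{a+x^{\mathsf T}c}\le s)$ for $s=2\sqrt r\le1/4$.

If $\norm c^2\le s$, Chebyshev's inequality gives the bound $4s$. Otherwise $\norm c_\infty\ge\sqrt{s/n}$, and \eqref{eq:noise} gives $n^{\beta+1/2}\sqrt s$. For (ii), apply the Berry--Esseen theorem to the real or imaginary part of $x^{\mathsf T}c$, whichever has the larger variance. This gives $\cO(s/\norm c+\varepsilon)=\cO(\sqrt s+\varepsilon)$.
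\end{proof}

We now describe the effect of revealing one row. Let $S\subseteq[n]$, and let $Y$ be a deterministic $n\times n$ matrix whose rows outside $S$ are linearly independent. Write $\det(Y+\Pi_SX)=\sum_{I\subseteq S}F_I$, where $F_I$ collects the monomials that use exactly the rows $I$ of $X$. Distinct monomials are orthogonal, so the Laplace and Cauchy--Binet formulas give
\[
w_I:=\E\abs{F_I}^2=\abs I!\,\det\big((YY^*)_{I^c\times I^c}\big).
\]
Consequently
\begin{equation}\label{eq:Z}
Z:=\E\abs{\det(Y+\Pi_SX)}^2=\int_0^\infty e^{-t}P(t)\,dt,\qquad P(t)=\det(YY^*+t\Pi_S).
\end{equation}
Let $\av\cdot$ be the average in $t$ with density $\rho=e^{-t}P/Z$. To sample from $\rho$, choose $I$ with probability $w_I/Z$ and then a Gamma variable of shape $\abs I+1$. Put
\[
\tau=\av t=\sum_I(1+\abs I)\frac{w_I}Z\ge1,\qquad d=1-\frac1\tau,\qquad p_i=\sum_{I\ni i}\frac{w_I}Z .
\]

Revealing the row $i\in S$ replaces $(S,Y)$ by $(S\setminus i,\,Y+e_ix^{\mathsf T})$. Let $Z_i$ and $\tau_i$ be the new values, and define
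\[
1+\xi_i=\frac{Z_i}Z,\qquad1+\xi_i'=\frac{Z_i\tau_i}{Z\tau}.
\]
The new $F_I$ is the old $F_I+F_{I\cup i}$. Since $\sum_ip_i=\tau-1$ and $p_i\le1$, it follows that
\begin{equation}\label{eq:means}
\E\xi_i=0,\qquad\E\xi_i'=-p_i/\tau\in[-\tfrac12,0],\qquad\sum_{i\in S}\E\xi_i'=-d .
\end{equation}
For $t>0$ let
\begin{gather*}
G=(YY^*+t\Pi_S)^{-1},\quad G_S=\Pi_SG\Pi_S,\quad R=Y^*G,\quad K=1-RY,\\
\sigma=\tr G_S=P'/P,\qquad\bv_i=\big(Re_i,\ Re_ie_i^*R^*+G_{ii}K\big),\qquad\bv=(\bv_i)_{i\in S}.
\end{gather*}

\begin{lem}\label{lem:row}
The functions $1+\xi_i$ and $1+\xi_i'$ satisfy the hypotheses of Lemma \ref{lem:small}, with coefficients $\av{\bv_i}$ and $\av{t\bv_i}/\tau$. For both, $b$ and the range of $H$ lie in $V=\ker(\Pi_{S^c}Y)$. Moreover the numbers $v_i=\norm{\av{\bv_i}}^2$ satisfy
\begin{equation}\label{eq:key}
\sum_{i\in S}v_i\le8d\le8 .
\end{equation}
\end{lem}

\begin{proof}
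Adding $e_ix^{\mathsf T}$ to $Y$ is a rank two update of $YY^*$. It multiplies $P$ by $\abs{1+x^{\mathsf T}Re_i}^2+G_{ii}\,x^{\mathsf T}K\bar x$. Removing $t$ from the entry $(i,i)$ then subtracts $tG_{ii}P$, which does not depend on $x$. This identifies the coefficients. The claim about $V$ follows from $YR=1-t\Pi_SG$ and $YK=t\Pi_SGY$.

The matrices $Y^*GY$ and $G^{1/2}YY^*G^{1/2}=1-tG^{1/2}\Pi_SG^{1/2}$ have the same eigenvalues. Together with $R^*R=G-tG\Pi_SG$ this gives
\begin{equation}\label{eq:ids}
0\le K\le1,\quad\norm{G_S}_\op\le\frac1t,\quad\norm K=t\norm{G_S},\quad\norm{R\Pi_S}^2+t\norm{G_S}^2=\sigma .
\end{equation}
Hence
\begin{equation}\label{eq:vbound}
\norm\bv\le\norm{R\Pi_S}+\norm{R\Pi_S}^2+\norm{G_S}\norm K\le\sqrt\sigma+\sigma .
\end{equation}
Integration by parts gives $\av\sigma=1-w_\emptyset/Z\le\min(1,\tau-1)\le2d$. So $\norm{\av\bv}^2\le4\av\sigma\le8d$.
\end{proof}

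Let $\theta=1/\log n$. Call a positive random variable $W$ \emph{tame} if $\E(W/\E W)^{-\theta}\le n^C$. It then satisfies $\E\exp(\theta\abs{\log(W/\E W)})\le n^C+1$. By Jensen's inequality, conditional expectations and positive linear combinations of tame variables are tame with the same $C$. Let $\mathsf e_j$ denote the $j$-th elementary symmetric function of the eigenvalues of a matrix.

\begin{prop}\label{prop:tame}
The variables $\abs{\det(Y+\Pi_SX)}^2$, $\mathsf e_j(T^*T)$ and $\abs{F(z)}^2$ are tame, uniformly in $S$, $Y$, $j$ and $z$. Moreover $\E e^{\theta\abs{u(z)}}\le n^C$ for all $z\in\C$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:small}(i) there is $C'$ such that the event $1+\xi_i<n^{-C'}$ contributes at most $1/n$ to $\E(1+\xi_i)^{-\theta}$. Off this event, $(1+\xi_i)^{-\theta}\le1-\theta\xi_i+C\xi_i^2$. By \eqref{eq:quad} and \eqref{eq:key}, some $i\in S$ therefore has
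\[
\E(1+\xi_i)^{-\theta}\le1+C/\abs S .
\]
Reveal this row and use induction on $\abs S$. The resulting bound is $\prod_{k\le n}(1+C/k)$, which proves the first assertion.

Let $T'=U\Sigma U'$ be a singular value decomposition of a deterministic invertible matrix. Then
\[
\mathsf e_j\big((XT')^*XT'\big)=\sum_{\abs I=\abs J=j}\abs{\det(XU)_{I\times J}}^2\prod_{i\in J}\Sigma_{ii}^2 .
\]
Each minor has the same modulus as $\det(Y+\Pi_IX)$, where $Y$ vanishes in the rows $I$ and has the rows $J^c$ of $U^*$ as its other rows. So the sum is tame, with mean $\frac{n!}{(n-j)!}\mathsf e_j(T'^*T')$. Applying this to one factor after another shows that $\mathsf e_j(T^*T)$ is tame, with
\begin{equation}\label{eq:ej}
\E\,\mathsf e_j(T^*T)=\binom nj\Big(\frac{n!}{(n-j)!}\Big)^{m-1}.
\end{equation}
Given $T$, the variable $\abs F^2=\abs{\det T}^2\abs{\det(X-z^mT^{-1})}^2$ is tame. Its conditional mean $\sum_jj!\,\abs z^{2m(n-j)}\mathsf e_j(T^*T)$ is tame as well. Hence $\abs F^2$ is tame, and
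\[
\E\abs F^2=n!^m\sum_{l=0}^n\Big(\frac{\abs z^{2l}}{l!}\Big)^m=n!^m\exp\big(mu_\infty(z)+\cO(\log n)\big)
\]
by Stirling's formula for the largest term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
By Jensen's inequality, $\E\exp(\theta\int_\square\abs u)\le n^C$ for every unit lattice square $\square$. So with probability $1-\cO(n^{-Q-1})$ we have $\int_\square\abs u\lesssim\log^2n$ for all such squares in $B_{3\sqrt n}$. On this event and that of Lemma \ref{lem:smooth}, \eqref{eq:geom} and \eqref{eq:count} with $\delta=\log n$ give
\begin{equation}\label{eq:local}
\abs{(\nu-\nu_\infty)(\Omega(B,r,r'))}\lesssim(r'+\log n)\log n
\end{equation}
simultaneously for all $B,r,r'$. The choice $r=0$, $r'=\sqrt n$ handles $B\cap B_1$ for every ball $B$. The case $B=B_1$ also bounds $\mu_n^m(B_1^c)$, and the theorem follows.
\end{proof}

\section{Removing the logarithm}\label{sec:sharp}

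We now assume $(C_\infty)$ and fix
\[
\gamma=\frac1{1000m},\qquad\alpha=\frac\gamma{200}.
\]
Let $M(z)=X-z^mT^{-1}$. For $S\subseteq[n]$ we apply Section \ref{sec:iid} to $Y=M(z)-\Pi_SX$. This defines $Z_S(z)$, $\tau_S(z)$ and $V_S(z)$, which depend only on $T$ and on the rows of $X$ outside $S$. Note that $Z_\emptyset=\abs{F/\det T}^2$. With the Wirtinger derivatives $\partial,\bar\partial$ in $z$, put
\[
y_S=\log\tau_S,\qquad\kappa_S=\partial\bar\partial\log Z_S .
\]
The function $Z_S$ is the sum of the squared moduli of the coefficients of $\det M$ as a polynomial in the unrevealed entries. These coefficients are polynomials in $z$, and we ignore their finitely many common zeros. Cancelling the common factor shows that the $\xi_i$ extend smoothly across these zeros, and that $\Delta\log Z_S\ge4\kappa_S\,dz\ge0$ as measures.

\subsection{Finer estimates for one row}
We drop the index $S$ and set
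\[
v_i'=\norm{\av{(t/\tau-1)\bv_i}}^2+(p_i/\tau)^2,\qquad v_i''=\norm{\nabla_z\av{\bv_i}}^2 .
\]
By \eqref{eq:quad}, for every $p$,
\begin{equation}\label{eq:moments}
\norm{\xi_i}_p^2\lesssim v_i,\qquad\norm{\xi_i'-\xi_i}_p^2\lesssim v_i',\qquad\norm{\nabla_z\xi_i}_p^2\lesssim v_i'' .
\end{equation}

\begin{lem}\label{lem:fine}
We have $\max_iv_i+\sum_iv_i'\lesssim\tau^{-1/2}$ and $\sum_iv_i''\lesssim\kappa\,\tau^{-1/2}$.
\end{lem}

\begin{proof}
\emph{Derivatives at fixed $t$.} Let $Y'=\partial Y$ and
\[
\kappa_t=\partial\bar\partial\log P=\norm{G^{1/2}Y'K^{1/2}}^2 .
\]
Direct differentiation gives
\begin{gather*}
\partial R=-RY'R,\quad\bar\partial R=KY'^*G,\quad\partial G=-GY'R,\quad\partial K=-RY'K,\\
\partial_tR\,\Pi_S=-R\Pi_SG_S,\quad\partial_tG_S=-G_S^2,\quad\partial_tK=R\Pi_SR^* .
\end{gather*}
We have $R^*R\le G$ and $tR\Pi_SR^*=K-K^2\le K$. With \eqref{eq:ids}, this shows that the $\partial$ and $\bar\partial$ derivatives of $R\Pi_S$, $G_S$ and $K$ have norm at most $\sqrt{\kappa_t/t}$, $\sqrt{\kappa_t}/t$ and $\sqrt{\kappa_t}$, respectively. The $t$-derivatives obey the same bounds with $\norm{G_S}^2$ in place of $\kappa_t$. The product rule and \eqref{eq:ids} now give, with $\Lambda=(1+\sigma)/t$,
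\begin{equation}\label{eq:dv}
\norm{\nabla_z\bv}^2\lesssim\kappa_t\Lambda,\qquad\norm{\partial_t\bv}^2\lesssim\norm{G_S}^2\Lambda .
\end{equation}
Since $\norm{Re_i}^2\le G_{ii}\le1/t$, we also have $\norm{\bv_i}^2\lesssim\Lambda$ for $t\ge1$.

\emph{The density $\rho$.} It is log-concave, because $-(\log\rho)''=\norm{G_S}^2$. A log-concave law on $[0,\infty)$ with mean $\tau$ satisfies $\av{t^2}\le2\tau^2$ and $\av{\one_{t\ge s}}\ge e^{-s/\tau}$ for $s\le\tau$, see \cite[Chapter 2]{BP}. In particular $\av{\one_{t\le s}}\le s/\tau$ and $\av{\one_{t\ge1}}\ge1/e$. Integrating $P\sigma=P'$ by parts and then splitting at $t=\sqrt\tau$, we find
\begin{equation}\label{eq:large}
\av{\one_{t\ge1}\Lambda}\le3\av{\one_{t\ge1}t^{-1}}\lesssim\tau^{-1/2}.
\end{equation}
The polynomial $P$ has nonnegative coefficients, and $P(2)/Z\lesssim\av{\one_{t\le3}}\lesssim1/\tau$. Using also $\sigma\sqrt P=2(\sqrt P)'$, we get
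\begin{equation}\label{eq:smallt}
\sup_{t\le1}\rho\,(1+\sigma)\lesssim\tau^{-1},\qquad\int_0^1\sqrt\rho\,(1+\sigma)\,dt\lesssim\tau^{-1/2}.
\end{equation}
The bound on $v_i$ follows, using \eqref{eq:large} for $t\ge1$ and \eqref{eq:vbound}, \eqref{eq:smallt} for $t\le1$.

\emph{Covariances.} We claim that
\begin{equation}\label{eq:cov}
\av h=0\quad\text{and}\quad\av{\abs h^2}+\sup_{t\le1}\rho\abs h^2\lesssim\Gamma\qquad\Longrightarrow\qquad\norm{\av{h\bv}}^2\lesssim\Gamma\tau^{-1/2}.
\end{equation}
Let $\mathbf m$ be the mean of $\bv$ conditioned on $t\ge1$. Then $\norm{\mathbf m}\lesssim1$ and $\av{h\bv}=\av{h(\bv-\mathbf m)}$. The Brascamp--Lieb inequality \cite{BL} says that $\Var g\le\E[\abs{g'}^2/\Phi'']$ for a density $e^{-\Phi}$ on an interval with $\Phi''>0$. Applied on $[1,\infty)$, with \eqref{eq:dv} and \eqref{eq:large}, it gives
\[
\av{\one_{t\ge1}\norm{\bv-\mathbf m}^2}\lesssim\tau^{-1/2}.
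\]
So Cauchy--Schwarz handles the range $t\ge1$. The range $t\le1$ contributes $\cO(\sqrt{\Gamma/\tau})$ to the norm, by \eqref{eq:vbound} and \eqref{eq:smallt}. This proves \eqref{eq:cov}.

The choice $h=t/\tau-1$, $\Gamma=1$, together with $\sum_ip_i^2\le\tau$, bounds $\sum_iv_i'$. Next let $h=\partial\log P-\partial\log Z$. Then $\av h=0$ and
\[
\partial\av\bv=\av{\partial\bv}+\av{h\bv},\quad\bar\partial\av\bv=\av{\bar\partial\bv}+\av{\bar h\bv},\quad\kappa=\av{\kappa_t+\abs h^2}.
\]
By Cauchy--Binet, $P=\sum_jt^{n_j}\abs{g_j(z)}^2$ with holomorphic $g_j$. Hence
\[
P\,(\kappa_t+\abs h^2)=\sum_jt^{n_j}\abs{g_j'-g_j\,\partial\log Z}^2
\]
is nondecreasing in $t$, and so $\rho\,(\kappa_t+\abs h^2)\le e\kappa$ on $[0,1]$. Thus \eqref{eq:cov} applies to $h$ and $\bar h$ with $\Gamma=\kappa$. Finally, \eqref{eq:dv}--\eqref{eq:smallt} give
\[
\av{\norm{\nabla_z\bv}}\lesssim\sqrt\kappa\,\tau^{-1/4}+\sqrt{\kappa/\tau}\int_0^1t^{-1/2}dt.\qedhere
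\]
\end{proof}

Let $\E_i$ be the expectation over row $i$. For a quantity $\Phi_S$ indexed by sets, define the drift
\[
\cA\Phi_S=\sum_{i\in S}\big(\E_i\Phi_{S\setminus i}-\Phi_S\big).
\]
Write $\ell_i=\log(1+\xi_i)$ and $\ell_i'=\log(1+\xi_i')$. Revealing row $i$ adds $\ell_i$ to $\log Z$ and $\ell_i'-\ell_i$ to $y$. We call $(S,z)$ \emph{regular} if
\[
\norm{\ell_i}_4+\norm{\ell_i'}_4\le C_0\tau^{1/8}\qquad\text{for all }i\in S .
\]
The constant $C_0$ is fixed in Lemma \ref{lem:regular}. Split
\[
\log(1+\xi)=\xi+\psi(\xi)+\psi_0(\xi),
\]
where $\psi\in C^2([-1,\infty))$ and $\psi_0$ vanishes for $\xi\ge-1/2$. Then $\abs{\psi(\xi)}\lesssim\xi^2$, $\abs{\psi'(\xi)}\lesssim\min(1,\abs\xi)$ and $\abs{\psi_0(\xi)}\lesssim\abs{\log(1+\xi)}$. Put $\Psi=\sum_i\E_i\psi(\xi_i)$.

\begin{lem}\label{lem:step}
For every pair $(S,z)$ and every $p$,
\begin{equation}\label{eq:always}
\abs{\nabla\Psi}\lesssim\sqrt\kappa\,\tau^{-1/4},\qquad\sum_i\big(\norm{\psi_0(\xi_i)}_p^2+\norm{\ell_i'-\ell_i}_p^2\big)\lesssim\tau^{-1/2}\log^2n .
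\end{equation}
There are positive constants $N,N'$ such that, with $U(y)=y-N'e^{-Ny}$, every regular pair satisfies
\begin{align}
&\cA\log Z=\Psi+\cO(\tau^{-1/4}),\qquad\abs{\cA\log Z}\lesssim d,\label{eq:AZ}\\
&\cA y=-1+\cO(\tau^{-1/4}),\qquad\textstyle\sum_i\norm{\ell_i'-\ell_i}_2^2\lesssim\tau^{-1/4},\label{eq:Ay}\\
&\cA U(y)\le\min\big(-d/2,\ -1+C\tau^{-1/4}\big).\label{eq:AU}
\end{align}
\end{lem}

\begin{proof}
H\"older's and Markov's inequalities give
\[
\norm{\psi_0(\xi_i)}_p\lesssim\norm{\ell_i}_{2p}\,v_i^2,\qquad\norm{\psi_0(\xi_i')}_p\lesssim\norm{\ell_i'}_{2p}\,(v_i+v_i')^2 .
\]
By \eqref{eq:key} and Lemma \ref{lem:fine}, $\sum v_i^2\lesssim d\tau^{-1/2}$ and $\sum(v_i+v_i')^2\lesssim\tau^{-1/2}$. For the smooth part, \eqref{eq:moments} gives
\begin{gather*}
\abs\Psi\lesssim\sum v_i,\qquad\abs{\nabla\Psi}\lesssim\sum\sqrt{v_iv_i''},\\
\norm{\psi(\xi_i')-\psi(\xi_i)}_p^2\lesssim v_i',\qquad\norm{\psi(\xi_i')-\psi(\xi_i)}_1^2\lesssim v_i'(v_i+v_i').
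\end{gather*}
Summing over $i$, with Cauchy--Schwarz, \eqref{eq:means} and Lemma \ref{lem:small}(i), yields \eqref{eq:always}--\eqref{eq:Ay}.

For \eqref{eq:AU}, the inequality of arithmetic and geometric means gives
\[
\Big(\frac{1+\xi_i}{1+\xi_i'}\Big)^N+N(1+\xi_i')\ge(N+1)(1+\xi_i)^{1-\frac1{N+1}}\ge(1+\xi_i)(N+1-\xi_i).
\]
Thus $(\tau/\tau_i)^N\ge1+N(\xi_i-\xi_i')-\xi_i^2$. By \eqref{eq:means} and \eqref{eq:key}, a large $N$ gives $\cA\tau^{-N}\ge d\tau^{-N}$. Also $\cA y\le\sum_i\E_i(\xi_i'-\ell_i)\le Cd$. Therefore
\[
\cA U(y)\le\min\big(Cd,\,-1+C\tau^{-1/4}\big)-N'd\tau^{-N}.
\]
The minimum is at most $-1/2$ when $\tau\ge(2C)^4$, and a large $N'$ handles the smaller $\tau$.
\end{proof}

Only the values of $U$ on $[0,\infty)$ matter here. We extend it from there to $\mathbb R$ with bounded first and second derivatives.

\subsection{The initial state}
Let $\nu_0=\frac1{4\pi}\Delta\log Z_{[n]}$. This is a rotation invariant measure with density $\kappa_{[n]}/\pi$.

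We will use the following consequence of \cite[Theorem 2.1]{BBH} and \cite[Theorem 2.6]{BH}. Let $\mathbf H=\mathbf H_0+\sum_j\mathbf H_j$ be Hermitian of dimension $\cO(n)$, with $\mathbf H_0$ deterministic and the $\mathbf H_j$ independent, Hermitian and centered. Suppose that $\norm{\mathbf H_j}_\op\lesssim n^{-0.49}$, that $\norm{\sum_j\E\mathbf H_j^2}_\op\lesssim1$, and that the covariance matrix of the entries of $\mathbf H$ has norm $\cO(1/n)$. Then with overwhelming probability
\begin{equation}\label{eq:free}
\operatorname{sp}(\mathbf H)\subseteq\operatorname{sp}(\mathbf H_{\rm free})+[-n^{-1/7},n^{-1/7}].
\end{equation}
Here $\mathbf H_{\rm free}$ is obtained by replacing the real and imaginary parts of the entries by a semicircular family with the same mean and covariance.

We apply this to matrices that are affine in the $X^{(q)}/\sqrt n$ and their adjoints. We first truncate the entries at $n^{0.01}$ and restore their mean and variance. With overwhelming probability this changes the matrices by $\cO(1/n)$ in norm, which is negligible below. A first consequence is that $\norm{X^{(q)}}_\op\le3\sqrt n$ with overwhelming probability.

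\begin{lem}\label{lem:initial}
With overwhelming probability $T$ is such that, for $n^{1/2-\gamma}\le\abs z\le\sqrt n$,
\[
\tau_{[n]}(z)=n-\abs z^2+\cO(\sqrt n),\qquad\nu_0(B_{\abs z})=m\abs z^2+\cO(\sqrt n),\qquad\kappa_{[n]}(z)\lesssim1 .
\]
\end{lem}

\begin{proof}
Take $S=[n]$ and $l=n-\abs I$, where $I$ has law $w_I/Z$. In this proof, $\av\cdot$ and $\Var$ refer to the joint law of $(I,t)$. The probabilities of $l$ are
\[
\pi_l\propto(n-l)!\,\abs z^{2ml}\mathsf e_l\big((T^*T)^{-1}\big).
\]
Differentiating $\log Z$ gives $\nu_0(B_{\abs z})=m\av l=m(n+1-\tau)$ and $\kappa=m^2\Var(l)/\abs z^2$. By Newton's inequalities, $a_l=(l+1)\pi_{l+1}/\pi_l$ is nonincreasing. Hence
\[
\av{l(l-1)}=\av{la_l}\le\av l\av{a_l}=\av l^2,
\]
that is, $\Var l\le\av l$. So the first assertion implies the other two. Moreover $\Var t=\Var l+\tau\le n+1$. The mean and the mode of a unimodal law differ by at most $\sqrt3$ standard deviations \cite{JR}. It therefore suffices to locate the mode $t_*$ of $\rho$.

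For $s\ge0$ let $\phi(s)=\frac1n\log\det(1+sT^*T/n^{m-1})$. By Proposition \ref{prop:tame}, \eqref{eq:ej} and Stirling's formula, with overwhelming probability $\phi=\phi_\infty+\cO(\log^3n/n)$ uniformly in $s$, where
\[
\phi_\infty(s)=\max_{0\le x\le1}\big[(1-x)(\log s-m+1)-mx\log x-(1-x)\log(1-x)\big].
\]
The maximizer $x=x(s)$ solves $s=(1-x)/x^m$. It satisfies $\phi_\infty'=x^m$ and $x'=-x^{m+1}/(x+m(1-x))$, so $\phi_\infty'''$ is bounded. So is $\phi'''$, by the norm bound on the factors. A one-sided three point difference with step $n^{-1/3}$ now gives
\[
\phi'(s)=x(s)^m+\cO(n^{-2/3}\log^3n).
\]

Put $x_0=\abs z^2/n\ge n^{-2\gamma}$ and $s=t_*/(nx_0^m)$. Then
\[
\sigma(t_*)=\phi'(s)/x_0^m=(x(s)/x_0)^m+\cO(n^{-1/2}).
\]
Either $\sigma(t_*)=1$, or else $t_*=0$, $\sigma(0)\le1$ and $x(s)=1\ge x_0$. In both cases $x(s)/x_0=1+\cO(n^{-1/2})$. Hence $t_*/n=(1-x(s))(x_0/x(s))^m=1-x_0+\cO(n^{-1/2})$.
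\end{proof}

For a large constant $C_*$, Lemma \ref{lem:initial} gives
\begin{equation}\label{eq:annulus}
\tau_{[n]}(z)\asymp n-\abs z^2\gtrsim\sqrt n\qquad\text{on}\quad\mathbb A=\{n^{1/2-\gamma}\le\abs z\le\sqrt n-C_*\}.
\end{equation}

\subsection{Almost orthogonal kernels}
Let $\omega=e^{2\pi i/m}$. Inner products $(\cdot,\cdot)$ are linear in the second argument. Call $S$ \emph{good} if for all $z,z'\in\mathbb A$, $c\in V_S(z)$ and $c'\in V_S(z')$,
\begin{equation}\label{eq:good}
\begin{gathered}
\norm c_\infty\le n^{-\gamma}\norm c,\\
\abs{(c,c')}\le n^{-\gamma}\norm c\norm{c'}\quad\text{whenever }\min_j\abs{z-\omega^jz'}\ge n^{1/2-\gamma}.
\end{gathered}
\end{equation}
This event does not depend on the rows in $S$.

\begin{lem}\label{lem:good}
Each deterministic $S$ with $\abs S\le n^{3/4}$ is good with overwhelming probability, uniformly in $S$.
\end{lem}

\begin{proof}
Let $\bW$ be the usual $mn\times mn$ linearization \cite{BJW}, with $X^{(q)}/\sqrt n$ in block $(q,q+1)$ and block indices taken modulo $m$. Fix $J\subseteq[mn]$ with $\abs J\le2n^{3/4}$, and let $\delta=n^{-1/40}$. We first show that the following holds with overwhelming probability. For all $\abs\zeta,\abs{\zeta'}\le1$ and all unit vectors with $\Pi_{J^c}(\bW-\zeta)v=\Pi_{J^c}(\bW-\zeta')v'=0$,
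\begin{equation}\label{eq:orth}
\norm{\Pi_Jv}^2+\abs{\zeta-\zeta'}^2\abs{(v,v')}\lesssim\delta^{1/4}.
\end{equation}

\emph{The free model.} Let $\mathfrak c(\cdot)$ be the creation operators on the full Fock space over $L^2(\PP)$. Then $\bW_{\rm free}=L_1+L_2^*$, where
\[
L_1=\sum_{i,j}e_ie_j^*\otimes\mathfrak c(\bW_{ij}),\qquad L_2=\sum_{i,j}e_je_i^*\otimes\mathfrak c(\overline{\bW_{ij}}).
\]
Since $\mathfrak c(g)^*\mathfrak c(g')=(g,g')$, both $L_k$ are isometries, $\norm{L_1^*L_2}_\op\le1/n$, and $\norm{\Pi_JL_k}_\op^2\le\abs J/n\le\delta^2$. It follows that
\[
\mathcal N:=1-L_1L_1^*-L_2L_2^*-\Pi_J\ge-C\delta .
\]
Let $v$ be a unit vector with $\norm{\Pi_{J^c}(\bW_{\rm free}-\zeta)v}\le\varepsilon$, where $\delta\le\varepsilon\le1$. Put $a=L_1^*v$ and $b=L_2^*v$. Then $\Pi_{J^c}b=\zeta\Pi_{J^c}v-L_1v+\cO(\varepsilon)$. Inserting this into $1=\norm a^2+\norm b^2+\norm{\Pi_Jv}^2+(v,\mathcal Nv)$ gives
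\[
\norm{a-\bar\zeta v}^2+\norm{\Pi_Jb}^2+(1-\abs\zeta^2)\norm{\Pi_Jv}^2+(v,\mathcal Nv)=\cO(\varepsilon).
\]
Each of the four terms is therefore $\cO(\varepsilon)$, and $\mathcal Nv=\cO(\sqrt\varepsilon)$. Furthermore
\[
\norm{\Pi_Jv}^2\le1-\norm a^2+C\varepsilon\le1-\abs\zeta^2+C\sqrt\varepsilon .
\]
Multiplying by $\norm{\Pi_Jv}^2$ shows that $\norm{\Pi_Jv}\lesssim\varepsilon^{1/4}$. Up to errors $\cO(\varepsilon^{1/4})$ we thus have $a=\bar\zeta v$ and $b=\zeta v-L_1v$. For a second such vector $v'$, belonging to $\zeta'$, we obtain up to the same errors
\begin{align*}
(v,v')=(a,a')+(b,b')&=\big(\zeta\bar\zeta'+\bar\zeta\zeta'+1-\abs\zeta^2-\abs{\zeta'}^2\big)(v,v')\\
&=\big(1-\abs{\zeta-\zeta'}^2\big)(v,v').
\end{align*}
So the left side of \eqref{eq:orth} is $\cO(\varepsilon^{1/4})$ in the free model.

\emph{Transfer to $\bW$.} Let $\mathcal M=\Pi_{J^c}(\bW-\zeta)\oplus\Pi_{J^c}(\bW-\zeta')$. Let $\mathcal E$ be either $\Pi_J\oplus0$ or $\abs{\zeta-\zeta'}^2\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so that $\norm{\mathcal E}_\op\le4$. Consider a unit vector $\mathbf w$ with $\norm{\mathcal M_{\rm free}\mathbf w}\le\delta$. Normalizing its two components and using the previous step gives $(\mathbf w,\mathcal E\mathbf w)\le C'\delta^{1/4}$; a component of norm less than $\delta$ contributes trivially. Hence
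\[
\mathcal E-4\delta^{-2}\mathcal M_{\rm free}^*\mathcal M_{\rm free}\le C'\delta^{1/4}.
\]
For $\lambda\in[2C'\delta^{1/4},4]$ put
\[
\mathbf H=\begin{pmatrix}\lambda-\mathcal E&\mathcal M^*\\\mathcal M&-\delta^2/4\end{pmatrix}.
\]
The Schur complement formula gives $\norm{\mathbf H_{\rm free}^{-1}}_\op\lesssim\delta^{-17/4}\le n^{1/8}$. Apply \eqref{eq:free} on a $1/n$-net of the parameters $(\lambda,\zeta,\zeta')$. With overwhelming probability $\mathbf H$ is then invertible for all parameters. This means that $\mathcal E-4\delta^{-2}\mathcal M^*\mathcal M$ has no eigenvalue above $2C'\delta^{1/4}$. Testing on $v\oplus v'$, with a suitable phase for $v'$, proves \eqref{eq:orth}.

\emph{Passage to $V_S$.} Let $c\in V_S(z)$ and $\zeta=z/\sqrt n$. Define a block vector $v$ by $v_2=c$ and $X^{(q)}v_{q+1}=zv_q$ for $2\le q\le m$. Then $v_1=z^{m-1}T^{-1}c$, so $(\bW-\zeta)v$ is supported in the copy of $S$ in the first block.

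Let $\Theta$ multiply block $q$ by $\omega^q$. Since $\bW\Theta=\omega\Theta\bW$, the vector $\Theta^jv$ has the same property for $\omega^j\zeta$. The projection onto the second block is $\frac1m\sum_j\omega^{-2j}\Theta^j$. Therefore \eqref{eq:orth} gives
\[
\norm c^2=\Big(\frac1m+\cO(n^{2\gamma-1/160})\Big)\norm v^2 .
\]
In the same way, $\abs{(c,c')}\lesssim n^{2\gamma-1/160}\norm v\norm{v'}$ for separated $z,z'$. To bound a coordinate of $c$, add its index to $J$ and take a union bound.
\end{proof}

From now on we condition on the event of Lemma \ref{lem:initial}, which involves only $T$. Let $[n]=S_n\supset S_{n-1}\supset\dots\supset S_0=\emptyset$ be a uniformly random chain, independent of the matrices, with $S_k\setminus S_{k-1}=\{i_k\}$. Let $\mathcal F_k$ be generated by $T$, the sets $S_n,\dots,S_k$, and the rows outside $S_k$.

Let $\Delta_{k,i}$, $i\in S_k$, be $\mathcal F_k$-measurable functions of row $i$. Put $\Delta_k=\Delta_{k,i_k}$ and $\epsilon_k^2=\sum_i\norm{\Delta_{k,i}}_p^2$, where $p\ge2$. Then $\E[\Delta_k^2|\mathcal F_k]\le\epsilon_k^2/k$ and $\E[\abs{\Delta_k}^p|\mathcal F_k]\le\epsilon_k^p/k$. The Burkholder--Rosenthal inequality \cite[Theorem 21.1]{Bur} therefore gives
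\begin{equation}\label{eq:mart}
\Big\|\sum_k\big(\Delta_k-\E[\Delta_k|\mathcal F_k]\big)\Big\|_{L^p}\lesssim\sqrt{\log n}\,\max_k\norm{\epsilon_k}_{L^p}.
\end{equation}

\begin{lem}\label{lem:regular}
Let $C_0$ be large. For each $z\in\mathbb A$, with overwhelming probability uniformly in $z$, all pairs $(S_k,z)$ are regular and $\tau_{S_k}(z)\ge n^{1/5}$ for all $k\ge n^{3/4}$.
\end{lem}

\begin{proof}
If $S$ is good, the two parts of Lemma \ref{lem:small} give
\[
\norm{\ell_i}_4^4+\norm{\ell_i'}_4^4\lesssim1+n^{-\gamma}\log^4n .
\]
This fixes $C_0$, and Lemma \ref{lem:good} settles $k<n^{3/4}$. By Lemma \ref{lem:small}(i), every pair with $\tau\ge n^{1/5}$ is regular too.

Let $k^*$ be the largest $k\ge n^{3/4}$ with $\tau_{S_k}<n^{1/5}$, or $k^*=\lceil n^{3/4}\rceil$ if there is none. Sum the increments of $y$ over $k>k^*$. By \eqref{eq:Ay}, \eqref{eq:always} and \eqref{eq:mart},
\[
\Big\|y_{S_{k^*}}-y_{[n]}+\sum_{k>k^*}\frac1k\Big\|_{L^p}\lesssim n^{-1/20}\log^2n
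\]
for every $p$. By \eqref{eq:annulus}, with overwhelming probability $\tau_{S_{k^*}}\gtrsim\tau_{[n]}k^*/n\gtrsim n^{1/4}$. On this event no $k\ge n^{3/4}$ has $\tau_{S_k}<n^{1/5}$.
\end{proof}

\subsection{Drift and fluctuations}
Let $r_0=n^{1/2-\gamma}+4$, $r_1=\sqrt n-C_*-4$ and $\Omega=\Omega(B,r_0,r_1)$. Let $f$ be one of the functions $\pm f_+,\pm f_-$ from \eqref{eq:count}, with $\delta=1$.

\begin{prop}\label{prop:main}
With overwhelming probability, uniformly in $B$,
\[
\int\Delta f\,\log\frac{Z_\emptyset}{Z_{[n]}}\,dz\le C\sqrt n .
\]
\end{prop}

We prove this by adding correction terms that make the drift summable. Let $\mathcal G$ be the set of $a\in\mathbb Z^2$ within distance $2$ of $\partial\Omega$. Then $\abs{\mathcal G}\lesssim\sqrt n$ and $B_2(a)\subseteq\mathbb A$ for $a\in\mathcal G$. A smooth periodic partition of unity gives $\nabla f=\sum_{a\in\mathcal G}E^a$, where the vector field $E^a$ is supported in $B_1(a)$ and has bounded derivatives. Let $\chi_a$ be the translate of a fixed smooth cutoff, equal to $1$ on $B_1(a)$ and supported in $B_2(a)$. Define
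\[
k_a=\Big\lceil\frac n{\tau_{[n]}(a)}\Big\rceil,\qquad s_k^a=\sum_{k_a<j\le k}\frac1j,\qquad E_k^a=E^a+\big(1-e^{-\alpha s_k^a}\big)\nabla\chi_a^2 .
\]
Note that $\abs{E_k^a}\lesssim\chi_a$, and that $e^{s_k^a}\le k$ for $k\ge1$. By \eqref{eq:annulus}, $\abs{y_{[n]}-s_n^a}\le C_1$ on $B_2(a)$. Fix a smooth $h\colon\mathbb R\to[0,1]$ that vanishes on $[-C_1,\infty)$ and equals $1$ on $(-\infty,-C_1-1]$. For $\abs S=k$ and $s=s_k^a$, set
\[
\cL_S^a=\int\dv E_k^a\,\log\frac{Z_S}{Z_{[n]}}\,dz+\int_{B_2(a)}\Big[C_2\big(U(y_S)-s\big)+C_3e^{\alpha s}h(y_S-s)\Big]dz
\]
and $\cL_S=\sum_{a\in\mathcal G}\cL_S^a$. Since $y_\emptyset=0$,
\begin{equation}\label{eq:ends}
\cL_{[n]}=\cO(\sqrt n),\qquad\cL_\emptyset=\int\Delta f\,\log\frac{Z_\emptyset}{Z_{[n]}}\,dz+\cO(\sqrt n).
\end{equation}

\begin{lem}\label{lem:drift}
The constants $C_2,C_3$ can be chosen so that, for $\abs S=k\ge1$,
\[
\cA\cL_S^a\le Ce^{-\alpha s_k^a}\one_{k>k_a}+n^2\operatorname{area}\{z\in B_2(a):(S,z)\text{ is not regular}\}.
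\]
\end{lem}

\begin{proof}
We omit the index $a$ except in $k_a$, and integrate over $B_2(a)$. Where $(S,z)$ is not regular, we replace \eqref{eq:AZ}--\eqref{eq:AU} by the bounds from Lemma \ref{lem:small}(i). This costs $\cO(n^{1+\alpha}\log n)$ per unit area and accounts for the last term. We may therefore argue as if all points were regular.

If $k\le k_a$, then $s_k=s_{k-1}=0$, and the term with $h$ vanishes because $y\ge0$. By \eqref{eq:AZ} and \eqref{eq:AU}, the drift is at most $\int(C-C_2/2)\,d\,dz$. We choose $C_2=2C$.

Now let $k>k_a$ and $s=s_k=s_{k-1}+1/k$. The drift of the first integral equals
\[
\int\dv E_{k-1}\,\cA\log Z_S\,dz-k(e^{\alpha/k}-1)e^{-\alpha s}\int\chi^2\,\Delta\log\frac{Z_S}{Z_{[n]}} .
\]
Insert \eqref{eq:AZ} and integrate the term with $\Psi$ by parts. By \eqref{eq:always} and $\kappa_{[n]}\lesssim1$, the result is at most
\begin{multline*}
\int\Big[C\big(\chi\sqrt{\kappa_S}+1\big)\tau_S^{-1/4}-4\alpha e^{-\alpha s}\chi^2\kappa_S\Big]dz+Ce^{-\alpha s}\\
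\le Ce^{\alpha s}\int\tau_S^{-1/4}dz+Ce^{-\alpha s},
\end{multline*}
where we completed the square. Next, \eqref{eq:AU} gives $\cA(U(y)-s)\le C\tau_S^{-1/4}$.

Finally put $h_S=h(y_S-s)$. If $h_S=1$, then $\cA h_S\le0$. If $h_S<1$, then $\tau_S\gtrsim e^s$. The argument of $h$ changes by $\ell_i'-\ell_i+1/k$, so Taylor's formula and \eqref{eq:Ay} give $\cA h_S\lesssim\tau_S^{-1/4}+1/k\lesssim e^{-s/4}$. In both cases
\[
\cA\big(e^{\alpha s}h_S\big)\le-\frac\alpha2e^{\alpha s}h_S+Ce^{(\alpha-1/4)s},\qquad\tau_S^{-1/4}\le h_S+Ce^{-s/4}.
\]
For large $C_3$ the total coefficient of $e^{\alpha s}h_S$ is negative. The remaining terms are $\cO(e^{-\alpha s})$, since $\alpha\le1/8$.
\end{proof}

Fix $p\ge2$. For a family of functions $\Phi_i$ of the rows $i\in S$, write
\[
[\Phi]=\Big(\sum_{i\in S}\norm{\Phi_i-\E_i\Phi_i}_p^2\Big)^{1/2}.
\]

\begin{lem}\label{lem:fluct}
Let $\epsilon_k=[(\cL_{S_k\setminus i})_{i\in S_k}]$. Then $\norm{\epsilon_k}_{L^p}\lesssim n^{1/2-\alpha}$ for all $k\ge1$.
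\end{lem}

\begin{proof}
Write $S=S_k$.

\emph{The case $k\ge n^{3/4}$.} In the first integral of $\cL^a_{S\setminus i}$, split $\ell_i$ into $\xi_i+\psi(\xi_i)$ and $\psi_0(\xi_i)$, and integrate the former by parts. The second integrand is $\cO(n^\alpha)$-Lipschitz in $y$. Minkowski's inequality, \eqref{eq:moments}, Lemma \ref{lem:fine} and \eqref{eq:always} give
\[
[(\cL^a_{S\setminus i})_i]\lesssim\int_{B_2(a)}\big(\chi_a\sqrt{\kappa_S}+n^\alpha\log n\big)\tau_S^{-1/4}dz .
\]
Moreover
\[
\int\chi_a^2\kappa_S\,dz\lesssim1+\int_{B_2(a)}\abs{\log(Z_S/Z_{[n]})}\,dz .
\]
The right side has $L^p$ norm $\cO(\log^2n)$ for every $p$, because $Z_S$ is tame given $T$ and $S$. By Cauchy--Schwarz and Lemma \ref{lem:regular}, $\norm{\epsilon_k}_{L^p}\lesssim n^{1/2+\alpha-1/20}\log n$.

\emph{The case $k<n^{3/4}$.} We always have $\epsilon_k\le n^2$ by Lemma \ref{lem:small}(i). So by Lemma \ref{lem:good} we may assume that $S$ is good. Let $\varpi$ be $n^{-1/2}$ times Lebesgue measure on $\bigcup_{a\in\mathcal G}B_2(a)$. By \eqref{eq:geom} it has mass $\cO(1)$, and it gives mass $\cO(n^{-\gamma})$ to each ball of radius $n^{1/2-\gamma}$. Hence \eqref{eq:good} and Schur's test give
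\begin{equation}\label{eq:bessel}
\Big\|\int c(z)\,d\varpi\Big\|^2\lesssim n^{-\gamma}\int\norm{c(z)}^2d\varpi\qquad\text{whenever }c(z)\in V_S(z).
\end{equation}
Let $g_z$ be real functions on $[0,\infty)^2$ whose first and second derivatives are bounded by $1$. We claim that
\begin{equation}\label{eq:decor}
\Phi_i=\int g_z(1+\xi_i,1+\xi_i')\,d\varpi\qquad\text{satisfies}\qquad[\Phi]\lesssim n^{-\gamma/3}.
\end{equation}

Let $\Phi_i^{(j)}$ be the value of $\Phi_i$ after $x_j$ is replaced by an independent copy $x_j+\varepsilon_j$. The moment form of the Efron--Stein inequality \cite[Theorem 2]{BBLM} gives
\[
\norm{\Phi_i-\E_i\Phi_i}_p^2\lesssim\Big\|\sum_j\abs{\Phi_i^{(j)}-\Phi_i}^2\Big\|_{p/2}.
\]
Let $(b,H)$ be the coefficients of $1+\xi_i$ and put $c=b+H\bar x$. Define $H',c'$ from $1+\xi_i'$ in the same way. By Lemma \ref{lem:row}, the vectors $c,c'$ and the columns of $H,H'$ lie in $V_S(z)$. The replacement changes $\xi_i$ by $2\Re(\varepsilon_jc_j)+\abs{\varepsilon_j}^2H_{jj}$, and $0\le H_{jj}\le1$. By Taylor's formula,
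\begin{align*}
\frac{\abs{\Phi_i^{(j)}-\Phi_i}}{1+\abs{\varepsilon_j}^4}\lesssim{}&\Big|\int(c_j\,\partial_1g_z+c_j'\,\partial_2g_z)\,d\varpi\Big|\\
&+\int\big(\abs{c_j}^2+\abs{c_j'}^2+H_{jj}+H_{jj}'\big)d\varpi ,
\end{align*}
where the derivatives are evaluated before the replacement and do not depend on $j$. Square and sum over $j$. Use \eqref{eq:bessel} for the first term. For the second use $\abs{c_j}\le n^{-\gamma}\norm c$ and $H_{jj}\le n^{-\gamma}\norm{He_j}$. This bounds $\sum_j\abs{\Phi_i^{(j)}-\Phi_i}^2$ by a constant times
\[
n^{-\gamma}\max_j(1+\abs{\varepsilon_j}^8)\int\big(\norm c^2+\norm c^4+\norm H^2+\norm{c'}^2+\norm{c'}^4+\norm{H'}^2\big)d\varpi .
\]
The maximum has $p$-norm $\cO(n^{\gamma/3})$, as all moments are bounded. By \eqref{eq:quad}, the integral has $p$-norm $\cO(\int(v_i+v_i')\,d\varpi)$. Since $\sum_i(v_i+v_i')\lesssim1$, this proves \eqref{eq:decor}.

Up to a term that does not depend on row $i$,
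\[
\cL_{S\setminus i}=n^{1/2+\alpha}\int\varphi_z(\ell_i,\ell_i')\,d\varpi ,
\]
where the $\varphi_z$ have uniformly bounded first and second derivatives. Let $\eta=n^{-\gamma/8}$. Modify the logarithm on $[0,\eta]$ so that it takes values in $[\log(\eta/2),\log\eta]$ there and its first two derivatives are $\cO(\eta^{-2})$. By \eqref{eq:decor}, the modified integrals have $[\,\cdot\,]\lesssim\eta^{-2}n^{-\gamma/3}$.

To estimate the error, take a smooth $g$ with $\one_{[0,\eta]}\le g\le\one_{[0,2\eta]}$ on $[0,\infty)$ and with first two derivatives $\cO(\eta^{-2})$. For $w=1+\xi_i$ or $w=1+\xi_i'$, the modification changes $\log w$ by at most a constant times
\[
g(w)\log^2n+\abs{\log w}\one_{\log w<-\log^2n}.
\]
The second term has $p$-norm $\cO(n^{-2})$ by Lemma \ref{lem:small}(i). The fluctuation of $\int g(w)\,d\varpi$ is again covered by \eqref{eq:decor}. For its mean, Lemma \ref{lem:small}(ii) and Chebyshev's inequality give
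\[
\E_ig(w)\lesssim\min(\eta^{1/4},v_i+v_i')\le\eta^{1/8}(v_i+v_i')^{1/2}.
\]
Altogether
\[
\epsilon_k\lesssim n^{1/2+\alpha}\big(\eta^{-2}n^{-\gamma/3}+\eta^{1/8}\big)\log^2n\lesssim n^{1/2+\alpha-\gamma/64}\log^2n\lesssim n^{1/2-\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\Delta_k=\cL_{S_{k-1}}-\E_{i_k}\cL_{S_{k-1}}$, so that
\[
\cL_\emptyset-\cL_{[n]}=\sum_k\Delta_k+\sum_k\big(\E_{i_k}\cL_{S_k\setminus i_k}-\cL_{S_k}\big).
\]
The left side does not depend on the chain. Take the average $\E_{\rm ch}$ over the chain with all matrices held fixed. Since $i_k$ is uniform in $S_k$, we obtain the exact identity
\[
\cL_\emptyset-\cL_{[n]}=\E_{\rm ch}\sum_k\Delta_k+\E_{\rm ch}\sum_k\frac1k\,\cA\cL_{S_k}.
\]
By Jensen's inequality, \eqref{eq:mart} and Lemma \ref{lem:fluct}, the first term has $L^p$ norm $\cO(n^{1/2-\alpha}\sqrt{\log n})$ for every $p$. It is thus at most $\sqrt n$ with overwhelming probability.

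For the second term use Lemma \ref{lem:drift}. We have $\sum_{k>k_a}k^{-1}e^{-\alpha s_k^a}\le1/\alpha$ for each of the $\cO(\sqrt n)$ points $a$. By Lemma \ref{lem:regular} and Fubini's theorem, the contribution of the points that are not regular has expectation $\cO(n^{-A})$ for every $A$. So the second term is at most $C\sqrt n$ with overwhelming probability. Now apply \eqref{eq:ends}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Omega=\Omega(B,r_0,r_1)$ with $B\in\mathcal B_n$. We have
\[
\int u\,\Delta f_\pm\,dz=\int\Delta f_\pm\log\frac{Z_\emptyset}{Z_{[n]}}\,dz+4\pi\int f_\pm\,d(\nu_0-\nu_\infty).
\]
By Proposition \ref{prop:main} and a union bound, with overwhelming probability the first term on the right is $\cO(\sqrt n)$ for all $B\in\mathcal B_n$. Both $\nu_0$ and $\nu_\infty$ have bounded density on $\mathbb A$, so the last integral equals $(\nu_0-\nu_\infty)(\Omega)+\cO(\sqrt n)$. This is $\cO(\sqrt n)$ by Lemmas \ref{lem:balls}(i) and \ref{lem:initial}.

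We return to the unperturbed matrices by Lemma \ref{lem:smooth} and \eqref{eq:count}. With probability $1-\cO(n^{-Q-1})$ we get $\abs{(\nu-\nu_\infty)(\Omega)}\lesssim\sqrt n$ for all $B\in\mathcal B_n$. By \eqref{eq:local}, the inner part $\Omega(B,0,r_0)$ contributes $\cO(n^{1/2-\gamma}\log n)$. The case $B=B_1$ then shows that
\[
\nu(B_{r_1}^c)=mn-\nu(B_{r_1})\lesssim\sqrt n,
\]
and the same bound holds for $\nu_\infty$. Dividing by $mn$ gives $\mu_n^m(B_1^c)\lesssim n^{-1/2}$ and $\abs{(\mu_n^m-\mu_\infty^m)(B)}\lesssim n^{-1/2}$ for all $B\in\mathcal B_n$. Lemma \ref{lem:balls}(ii) extends the bound to every ball.
\end{proof}

\end{document}
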